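# Beyond the Square-Root Barrier: Near-Optimal Guarantees for Convolutional Sparse Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolutional sparse model builds a long signal from shifts of $m$ filters of length $n$. Its coherence-based guarantees do not depend on the signal length, but they allow only $O(\sqrt n)$ non-zeros per stripe. We show that most dictionaries allow almost $n$. First, we compute the Stripe-Spark of a generic dictionary exactly, which gives the optimal uniqueness bound. Second, we prove that a random dictionary has the Stripe-RIP up to sparsity of order $n/(\log m+\log n\log\log n)$, and that this order is sharp. At this sparsity, Basis Pursuit and a local thresholding algorithm recover every code, for all signal lengths at once. Finally, we show that a guarantee linear in $n$ is impossible: for large $n$, every convolutional dictionary with $m\ge2$ has a code with at most $n/(\log n)^{1/5}$ non-zeros per stripe on which Basis Pursuit fails.

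**Index Terms:** Convolutional Sparse Coding, Stripe-Spark, Restricted Isometry, Basis Pursuit, Random Filters.

## I. Introduction

A sparse model writes a signal as $X=D\Gamma$, where the code $\Gamma$ has few non-zeros. In the convolutional model, the dictionary $D$ consists of all shifts of $m$ short filters. Papyan, Sulam and Elad [1] observed that sparsity should then be measured locally, by the largest number $\|\Gamma\|_{0,\infty}$ of non-zeros in a stripe. They proved that $\Gamma$ is the unique sparsest code, and is found by Basis Pursuit (BP) and Orthogonal Matching Pursuit (OMP), whenever

$$\|\Gamma\|_{0,\infty}<\tfrac12\left(1+1/\mu(D)\right),\tag{1}$$

where $\mu(D)$ is the mutual coherence. This analysis was extended to noisy and multi-layer models [2], [3], and it motivated new greedy algorithms [4].

For $m\ge2$ filters of length $n$, the Welch bound quoted in [1] keeps the right side of (1) below $\sqrt n+\frac12$. The experiments in [1] suggest that much more is true. We therefore ask:

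1. How many non-zeros per stripe are compatible with uniqueness?
2. Can a tractable pursuit recover all codes far beyond $\sqrt n$ non-zeros per stripe, whatever the signal length?
3. For fixed $m$, can BP reach a constant fraction of $n$, as it does with an unstructured Gaussian $n\times mn$ matrix?

We answer the first question exactly and the second positively. The answer to the third is negative for every choice of filters. The governing quantity is

$$\Lambda=\log m+\log n\,\log\log n .$$

The closest earlier results on random convolutions limit the *total* number $k$ of non-zeros. Romberg and Neelamani [5] proved the restricted isometry property (RIP) for concatenated random circulant matrices when $n\gtrsim k\log^5(mn)$. For partial random circulant matrices, Krahmer, Mendelson and Rauhut [6] needed four logarithmic factors. Mendelson, Rauhut and Ward [7] obtained recovery with fewer, and with the optimal number at sparsities below roughly the square root of the dimension.

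For $k$-sparse vectors in dimension $q$ and randomly sampled Fourier rows, Burstein, Iosevich and Krause [8] recently showed that $Ck\log(2k)\log(2eq/k)$ rows suffice, improving on [10], [11]. The factor $\log n\log\log n$ also appears in the selection of characters [9], [12]. We borrow the entropic descent of [8], [9] in Lemma 2. With $q=mn$, a bound of their form contains the product $\log n\cdot\log m$. Our condition $n\gtrsim k\Lambda$ is additive, concerns local sparsity, and comes with a matching lower bound.

Section II fixes notation, and Section III reduces the global problem to one local inequality. Section IV gives the guarantees and Section V their limits. Section VI lists what remains open. The longer proofs are in the appendices.

## II. The Convolutional Model – Preliminaries

Throughout, $n\ge16$, $2\le m\le e^n$ and $N\ge3n$. The local dictionary $D_L$ consists of unit-norm filters $d_1,\dots,d_m\in\mathbb R^n$. A code is a map $\Gamma:\mathbb Z_N\to\mathbb R^m$, and

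$$(D\Gamma)(t)=\sum_{j=1}^m\sum_{s=0}^{n-1}d_j(s)\,\Gamma_j(t-s).$$

A *stripe* is the part of a code on $2n-1$ consecutive positions. We apply $\|\cdot\|_{0,\infty}$ to supports as well as to codes. BP minimizes $\|\Gamma\|_1$ subject to $D\Gamma=X$, and it *recovers* $\Gamma$ if $\Gamma$ is the unique minimizer for $X=D\Gamma$.

| Symbol | Meaning |
|---|---|
| $\sigma_\infty$ | Stripe-Spark [1]: the least $\Vert\Delta\Vert_{0,\infty}$ over $\Delta\ne0$ with $D\Delta=0$ |
| $\delta_k$ | Stripe-RIP constant [2]: the maximum of $\big\vert\Vert D\Delta\Vert_2^2-1\big\vert$ over unit $\Delta$ with $\Vert\Delta\Vert_{0,\infty}\le k$ |
| $k_{\rm BP}$ | the largest $k$ such that, for every $N$, BP recovers all codes with $\Vert\Gamma\Vert_{0,\infty}\le k$ |
| $\hat f(\omega)$ | $\sum_tf(t)e(-\omega t)$, where $e(x)=e^{2\pi ix}$ |

A *random dictionary* has independent filters, uniform on the unit sphere. Norms of codes are entrywise, and $|\cdot|$ is the Euclidean norm of a vector of channels. The letters $c,C$ denote positive absolute constants unless subscripted. The notation $o(1)$ refers to $n\to\infty$, uniformly in $m$.

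## III. From Local to Global Analysis

**Definition 1.** $D_L$ is a $(\delta,\beta)$ *local isometry* if every $z:\{0,\dots,3n-1\}\to\mathbb R^m$ satisfies

$$\Big|\big\|\textstyle\sum_jd_j*z_j\big\|_2^2-\|z\|_2^2\Big|\le\delta\|z\|_2^2+\beta\|z\|_1^2,\tag{2}$$

where $*$ is convolution on $\mathbb Z$.

This property does not involve $N$. Every dictionary has it with $\delta=0$ and $\beta=\mu(D)$. We will see that allowing a small constant $\delta$ lowers $\beta$ to almost $1/n$.

Cut $\mathbb Z_N$ into $\lfloor N/n\rfloor\ge3$ *blocks* of $n$ consecutive positions, adding the remainder to the last block. Each block lies in a stripe. Let $\Delta_b$ be the part of $\Delta$ in block $b$.

**Lemma 1.** *Let $D_L$ be a $(\delta,\beta)$ local isometry, and let the support $T$ have at most $k$ elements in each block.*

*(i) If $\Delta$ is supported on $T$, then $\big|\|D\Delta\|_2^2-\|\Delta\|_2^2\big|\le6(\delta+\beta k)\|\Delta\|_2^2$.*

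*(ii) If $\delta\le1/72$ and $D\Delta=0$, then $\|\Delta_T\|_1\le6\sqrt{2\beta k}\,\|\Delta\|_1$.*

*Proof.* Put $B(x,y)=\langle Dx,Dy\rangle-\langle x,y\rangle$, and define the norm $\|x\|_*=(\delta\|x\|_2^2+\beta\|x\|_1^2)^{1/2}$. Write $b'\sim b$ for equal or adjacent blocks. If $b'\not\sim b$, then $B(\Delta_b,\Delta_{b'})=0$, since the atoms do not overlap.

Two adjacent blocks contain fewer than $3n$ positions and omit at least $n$. Their convolution therefore does not wrap around, and (2) applies to it. Polarization and homogeneity give

$$|B(\Delta_b,\Delta_{b'})|\le2\|\Delta_b\|_*\|\Delta_{b'}\|_*\qquad(b'\sim b).$$

Hence $|B(\Delta,\Delta)|\le6\sum_b\|\Delta_b\|_*^2$. Part (i) follows from $\|\Delta_b\|_1^2\le k\|\Delta_b\|_2^2$.

For (ii), the identity $\langle D\Delta_b,D\Delta\rangle=0$ gives

$$\|\Delta_b\|_2^2=-\sum_{b'\sim b}B(\Delta_b,\Delta_{b'})\le2\Big(\sum_{b'\sim b}\|\Delta_{b'}\|_*\Big)^2 .$$

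Taking square roots and summing over $b$,

$$\sum_b\|\Delta_b\|_2\le3\sqrt{2\delta}\sum_b\|\Delta_b\|_2+3\sqrt{2\beta}\,\|\Delta\|_1 .$$

Since $3\sqrt{2\delta}\le\frac12$, we get $\sum_b\|\Delta_b\|_2\le6\sqrt{2\beta}\|\Delta\|_1$. Finally, $\|\Delta_T\|_1\le\sqrt k\sum_b\|\Delta_b\|_2$. ∎

## IV. Theoretical Study

### A. Uniqueness and the Stripe-Spark

By [1], a code with $\|\Gamma\|_{0,\infty}<\sigma_\infty/2$ is the unique sparsest one, and $\sigma_\infty\ge1+1/\mu(D)$. We now compute $\sigma_\infty$.

**Theorem 1** (Generic Stripe-Spark). *Let $\lambda=\lceil n/(m-1)\rceil$. Every dictionary has $\sigma_\infty\le n+\lambda$. For almost every $D_L$, equality holds for all $N$. For such $D_L$, uniqueness holds whenever $\|\Gamma\|_{0,\infty}<(n+\lambda)/2$, and no dictionary admits a larger bound.*

The number $n+\lambda$ is the generalized Singleton bound for the free distance of convolutional codes, which Rosenthal and Smarandache [13] showed to be attained. The theorem gives the same value when non-zeros are counted per stripe only.

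*Proof.* The atoms at $\lambda$ consecutive positions number $m\lambda\ge n+\lambda$, and they occupy $n+\lambda-1$ samples. So some null vector has at most $n+\lambda$ non-zeros. Splitting it in two gives distinct codes for one signal, each with at most $\lceil(n+\lambda)/2\rceil$ non-zeros. This proves both upper bounds.

Now let $\|T\|_{0,\infty}\le k:=n+\lambda-1$, and note that $k\le2n-1$. We first match the atoms of $T$ to distinct samples in their windows, by checking Hall's condition. A subset of $T$ that covers all samples has size at most $kN/(2n-1)\le N$. For any other subset, consider a maximal covered arc, of $L+n-1$ samples. Its atoms start at $L$ consecutive positions. Writing $L=a(2n-1)+r$ with $0\le r<2n-1$, their number is at most

$$ak+\min(mr,k)\le L+n-1 .$$

Indeed, $mr\le r+n-1$ if $r<\lambda$, and $k\le r+n-1$ otherwise. So a matching exists.

Fix the matched rows, and view the corresponding minor of $D_T$ as a polynomial in the taps $d_j(s)$. Each matching $\pi$ onto these rows contributes a monomial $\pm\prod d_j(s)$, where $s\in[0,n-1]$ is the offset of the sample within its atom. The monomial determines both $\sum s$ and the cost $\sum(s-\frac j{m+1})^2$.

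Place the atom $(j,t)$ at $x=t+\frac j{m+1}$, and lift $\pi$ periodically to the line. The cost is then $\sum(\pi(x)-x)^2$ over one period. If $x<x'$ and $\pi(x)>\pi(x')$, then exchanging the two images in every period is admissible and lowers the cost. So every matching of least cost is increasing.

Two increasing bijections between these periodic sets differ by a shift of index, and a non-zero shift changes $\sum s$. Hence the monomial of a least-cost matching occurs exactly once, and the minor is a non-zero polynomial. There are countably many pairs $(N,T)$, and normalizing the filters does not affect linear independence. ∎

### B. The Stripe-RIP of Random Dictionaries

Our main estimate is proved in Appendix A.

**Theorem 2** (Local isometry). *For every $\delta\in(0,1)$, a random dictionary is a $(\delta,C_\delta\Lambda/n)$ local isometry with probability at least $1-1/(mn)$.*

It determines the order of the Stripe-RIP threshold, including the iterated logarithm.

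**Theorem 3** (Sharp Stripe-RIP). *Let $D_L$ be a random dictionary.*

*(i) For every $\delta\in(0,1)$, with probability at least $1-1/(mn)$, we have $\delta_k\le\delta$ for all $N$ and all $k\le c_\delta n/\Lambda$.*

*(ii) With probability $1-o(1)$, we have $\delta_k\ge1/3$ for all $N$ and all $k\ge Cn/\Lambda$.*

Part (i) is Theorem 2, applied with $\delta/12$, together with Lemma 1(i). Part (ii) is proved in Appendix B.

### C. Recovery Guarantees for Pursuit Methods

Besides BP, we consider iterative hard thresholding in its model-based form [14]. Let $H_k$ keep the $k$ entries of largest magnitude in each block. Given $Y$, put

$$\Gamma^0=0,\qquad\Gamma^{i+1}=H_k\big(\Gamma^i+D^T(Y-D\Gamma^i)\big).$$

Each step uses only local operations.

**Theorem 4** (Global recovery). *With probability at least $1-1/(mn)$, a random dictionary has the following properties for all $N$ and all $k\le cn/\Lambda$.*

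*(i) BP recovers every $\Gamma$ with $\|\Gamma\|_{0,\infty}\le k$. More generally, for any $\Gamma$, any BP solution $\tilde\Gamma$ and any $T$ with $\|T\|_{0,\infty}\le k$,*

$$\|\tilde\Gamma-\Gamma\|_1\le4\|\Gamma_{T^c}\|_1 .$$

*(ii) If $Y=D\Gamma+E$ and $\|\Gamma\|_{0,\infty}\le k$, then*

$$\|\Gamma^i-\Gamma\|_2\le2^{-i}\|\Gamma\|_2+5\|E\|_2 .$$

*Proof.* Apply Theorem 2 with $\delta=1/72$, and choose $c$ so that $\beta k\le1/1152$.

For (i), put $\Delta=\tilde\Gamma-\Gamma$. Lemma 1(ii) gives $\|\Delta_T\|_1\le\frac14\|\Delta\|_1$. The inequality $\|\Gamma+\Delta\|_1\le\|\Gamma\|_1$ then yields

$$\tfrac12\|\Delta\|_1\le\|\Delta_{T^c}\|_1-\|\Delta_T\|_1\le2\|\Gamma_{T^c}\|_1 .$$

For (ii), let $V$ be the union of the supports of $\Gamma$, $\Gamma^i$ and $\Gamma^{i+1}$. It has at most $3k$ elements per block, so $\|D_V^TD_V-I\|\le\frac14$ by Lemma 1(i). Let $\Theta$ be the argument of $H_k$. Since $\Gamma^{i+1}$ is at least as close to $\Theta$ as $\Gamma$ is, and both vanish off $V$,

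$$\|\Gamma^{i+1}-\Gamma\|_2\le2\|\Theta_V-\Gamma\|_2\le\tfrac12\|\Gamma^i-\Gamma\|_2+\sqrt5\,\|E\|_2 .$$

Iterating proves the claim. ∎

## V. The Limits of Convolutional Pursuit

Theorem 1 allows linear sparsity, and one might hope that well-designed filters let BP do the same. Shift invariance rules this out.

**Theorem 5** (No linear guarantee). *Every dictionary satisfies $k_{\rm BP}\le Cn/\log m$. Moreover, there is an absolute $n_0$ such that, for $n\ge n_0$, every dictionary satisfies*

$$k_{\rm BP}<n/(\log n)^{1/5}.$$

The first bound follows from the classical one for unstructured matrices. The second uses only two of the filters. The failure it describes occurs for every $N$ divisible by a certain integer $Q\le n$.

**Theorem 6** (BP threshold of random dictionaries). *With probability $1-o(1)$,*

$$\left\lfloor\frac{cn}{\log m+\log n\log\log n}\right\rfloor\le k_{\rm BP}\le\frac{Cn}{\log m+\log n/\log\log n}.$$

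Both theorems are proved in Appendix B. They show that Theorem 4 describes random dictionaries up to a factor $O((\log\log n)^2)$. Among *all* dictionaries, it is optimal up to a factor $O(\log\log n)$ when $m$ is at least a fixed power of $n$, and up to a constant when $m\ge n^{\log\log n}$.

## VI. Conclusion and Future Work

We have found the optimal uniqueness bound for the convolutional model and the exact order of the Stripe-RIP threshold for random filters. Uniform recovery extends from $\sqrt n$ to $n/\Lambda$ non-zeros per stripe. For fixed $m$, uniqueness holds at linear sparsity, but uniform recovery by BP does not.

For fixed $m$, we have not determined the best $k_{\rm BP}$ over all dictionaries. Its order lies between $n/(\log n\log\log n)$ and $n/(\log n)^{1/5}$. The gap in Theorem 6 also remains, and we make no claim about OMP. Finally, our constants are not optimized, and unlike (1), Theorem 4 does not certify a given dictionary.

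## Appendix A: Local Isometry (Proof of Theorem 2)

We write KL for relative entropy and $\mathsf U$ for the uniform measure on a finite set. We use four standard facts; see [16] for (F1) and (F2), and [17] for (F4).

- **(F1)** A $K$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $K\sqrt{2s}$ with probability at most $e^{-s}$.
- **(F2)** (Sudakov) A set of Gaussian width $w$ contains an $r$-net of itself of log-cardinality at most $Cw^2/r^2$.
- **(F3)** (Gibbs) $\int f\,d\rho\le{\rm KL}(\rho\|\nu)+\log\int e^f\,d\nu$.
- **(F4)** If $\rho^*$ minimizes ${\rm KL}(\cdot\|\mathsf U)$ on a closed convex set containing $\rho$, then ${\rm KL}(\rho\|\rho^*)\le{\rm KL}(\rho\|\mathsf U)-{\rm KL}(\rho^*\|\mathsf U)$.

Let $M=4n$. The convolution in (2) can be computed on $\mathbb Z_M$. In this appendix, codes are maps $z:\mathbb Z_M\to\mathbb R^m$, and $\omega$ ranges over the $M$ multiples of $1/M$ in $[0,1)$. Put

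$$P(z)=\sum_\omega|\hat z(\omega)|^2=M\|z\|_2^2 .$$

Let $G_{\omega,j},G'_{\omega,j}$ be independent complex variables whose real and imaginary parts are independent standard Gaussians. Define

$$a_\omega(z)=\sum_jG_{\omega,j}\hat z_j(\omega),\qquad a'_\omega(z)=\sum_jG'_{\omega,j}\hat z_j(\omega),\qquad\mathcal X(z)=\langle a(z),a'(z)\rangle,$$

where $\langle v,v'\rangle={\rm Re}\sum_\omega\bar v_\omega v'_\omega$. We will show that for $0<\varepsilon<1$ and $u\ge1$, with probability at least $1-3e^{-u}$,

$$|\mathcal X(z)|\le C\varepsilon P(z)+C_\varepsilon(\Lambda+u)\quad\text{whenever }\|z\|_1=1.\tag{A-1}$$

The last subsection deduces Theorem 2 from this.

### A. Encoding the Large Frequencies

Let $\eta_\ell=18\cdot2^{-\ell}$, and let $\ell_*$ be the least integer with $4^{\ell_*}\ge M$. The next lemma groups the frequencies by size, at a cost that does not depend on $m$. It combines the descent of [8], [9] with a reduction of the number of channels.

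**Lemma 2.** *There is an alphabet $\mathcal A$ with $\log|\mathcal A|\le C\log n$ and the following property. To each $z$ with $\|z\|_1=1$ we can assign a partition $S_0,\dots,S_{\ell_*}$ of the frequencies and non-empty words $w_0,\dots,w_{\ell_*}$ over $\mathcal A$ such that, with $P=P(z)$:*

*(a) the word $w_\ell$ alone determines $\ell$ and $S_0,\dots,S_\ell$;*

*(b) $|\hat z(\omega)|\le\eta_\ell$ for $\omega\in S_\ell$;*

*(c) $\sum_\ell\eta_\ell^2|S_\ell|\le C(P+1)$;*

*(d) $\sum_\ell\eta_\ell^2|w_\ell|\le C\log\big((P+2)\log n\big)$.*

*Proof.* Let $r=\lceil50\log(7M)\rceil$. There is an $r\times m$ matrix $\Phi$ with $\frac12|x|\le\|\Phi x\|_1\le|x|$ for the $3M$ vectors $x=z(t)$, ${\rm Re}\,\hat z(\omega)$, ${\rm Im}\,\hat z(\omega)$. Indeed, by (F1), a standard Gaussian matrix divided by $r$ fails for a given $x$ with probability at most $2e^{-r/50}$.

Put $y(t)=\Phi z(t)$, so that $\|y\|_1\le1$ and $\|y\|_2^2\le P/M$. The quantity

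$$[y]_\omega=\max\big(\|{\rm Re}\,\hat y(\omega)\|_1,\|{\rm Im}\,\hat y(\omega)\|_1\big)$$

lies between $|\hat z(\omega)|/3$ and $|\hat z(\omega)|$. It is the maximum of $2^{r+1}$ linear functionals of $y$, which we call *tests*. The tests are closed under negation, and they are bounded by $1$ on the $2rM$ signed unit vectors. Let $\mathcal A$ consist of the tests for all $\omega$ and a stop symbol.

Represent $y$ as the mean of a probability measure $\pi$ on the signed unit vectors. To do so, place each mass $|y_i(t)|$ on the vector of the correct sign, and spread the remaining mass uniformly. By Jensen's inequality,

$${\rm KL}(\pi\|\mathsf U)\le\log\Big(2rM\sum\pi^2\Big)\le\log(4rP+2).$$

Start with $\sigma=\mathsf U$, and process the levels $\ell=0,\dots,\ell_*$ in order. While some test satisfies $\int f\,d\pi-\int f\,d\sigma>2^{-\ell}$, record $f$ and replace $\sigma$ by the probability measure proportional to $\exp(2^{-\ell}f)\,\sigma$. When no such test remains, record the stop symbol. Let $w_\ell$ be the whole record so far, and let $y_\ell$ be the current mean of $\sigma$.

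By Hoeffding's lemma, each update at level $\ell$ lowers ${\rm KL}(\pi\|\sigma)$ by at least $4^{-\ell}/2$. So the numbers $N_\ell$ of updates satisfy $\sum_\ell4^{-\ell}N_\ell\le2\log(4rP+2)$. Since $|w_\ell|=\sum_{i\le\ell}(N_i+1)$, summing a geometric series gives (d).

For $\ell<\ell_*$, let $S_\ell$ consist of the frequencies not yet assigned for which $[y_\ell]_\omega>2\cdot2^{-\ell}$. Let $S_{\ell_*}$ consist of the rest. The word $w_\ell$ determines $y_0,\dots,y_\ell$, which gives (a).

The stopping rule ensures $|[y_\ell]_\omega-[y]_\omega|\le2^{-\ell}$. A frequency in $S_\ell$ with $\ell\ge1$ was not assigned at level $\ell-1$, so $[y]_\omega\le6\cdot2^{-\ell}$. Together with $|\hat z(\omega)|\le1$, this gives (b). Finally, $|\hat z(\omega)|>2^{-\ell}$ on $S_\ell$ for $\ell<\ell_*$, and $4^{-\ell_*}M\le1$. This gives (c). ∎

### B. A Single Level

Let $\mathcal V$ be the set of the $2mM$ signed unit codes. Every $z$ with $\|z\|_1=1$ is the mean of a probability measure on $\mathcal V$. We apply linear maps to such a measure through its mean. Write $a_S$ for the restriction of $a$ to a set $S$ of frequencies.

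**Lemma 3.** *Fix a set $S$ of $L$ frequencies, numbers $\eta>0$ and $u\ge1$, and a probability measure $\nu$ on $\mathcal V$. With probability at least $1-3e^{-u}$ over the Gaussians indexed by $S$, the following holds. Every probability measure $\rho$ with $|\hat\rho(\omega)|\le\eta$ on $S$ satisfies*

$$\|a_S(\rho)\|_2^2+\|a'_S(\rho)\|_2^2\le C(\eta^2L+\mathcal E),$$

$$|\langle a_S(\rho),a'_S(\rho)\rangle|\le C(\varepsilon\eta^2L+\varepsilon^{-3}\mathcal E),$$

*where $\mathcal E={\rm KL}(\rho\|\nu)+\eta^2u$.*

*Proof.* Assume $L\ge1$. Fix $h>0$, and let $\mathcal P$ be the set of such $\rho$ with ${\rm KL}(\rho\|\nu)\le h$. We may assume that it is non-empty. Put $\mathcal E_h=h+\eta^2u$.

For $v\in\mathbb C^S$, the Gaussian variable $\langle v,a_S(z)\rangle$ has variance $\sum_\omega|v_\omega|^2|\hat z(\omega)|^2$. This equals $\|v\|_2^2$ on $\mathcal V$, and it is at most $\eta^2\|v\|_2^2$ on $\mathcal P$. By (F3) and Jensen's inequality,

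$$\mathbb E\sup_{\mathcal P}\langle v,a_S\rangle\le\inf_{\theta>0}\Big(\frac h\theta+\frac\theta2\|v\|_2^2\Big)=\|v\|_2\sqrt{2h}.$$

By (F1), with probability at least $1-e^{-s}$,

$$\sup_{\mathcal P}\langle v,a_S\rangle\le\|v\|_2\big(\sqrt{2h}+\eta\sqrt{2s}\big).\tag{A-2}$$

Take a union bound over a $\frac12$-net of the unit sphere, of size at most $5^{2L}$. Except with probability $2e^{-u}$, both $\|a_S\|_2$ and $\|a'_S\|_2$ are then at most $C\sqrt{\eta^2L+\mathcal E_h}$ on $\mathcal P$.

Next, consider the Gaussian width of $a'_S(\mathcal P)\subset\mathbb R^{2L}$ as a function of $G'$. Its mean is at most $2\sqrt{Lh}$, and it is $\eta\sqrt{2L}$-Lipschitz. So it is at most $C\sqrt{L\mathcal E_h}$, except with probability $e^{-u}$. By (F2), $a'_S(\mathcal P)$ then contains an $\varepsilon\eta\sqrt L$-net $\mathcal N$ with $\log|\mathcal N|\le C\mathcal E_h/(\varepsilon\eta)^2$.

Condition on $G'$, and apply (A-2) to every $v\in\pm\mathcal N$ with $s=u+\log(2|\mathcal N|)$. Except with a further probability $e^{-u}$, we obtain on $\mathcal P$

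$$|\langle a_S,a'_S\rangle|\le C\sqrt{\eta^2L+\mathcal E_h}\,\big(\varepsilon\eta\sqrt L+\varepsilon^{-1}\sqrt{\mathcal E_h}\big)\le C(\varepsilon\eta^2L+\varepsilon^{-3}\mathcal E_h).$$

Finally, apply all of this with $h=i\eta^2$ and with $u+i$ in place of $u$, for $i=1,2,\dots$. The total failure probability is at most $\sum_i4e^{-u-i}\le3e^{-u}$. For a given $\rho$, the least admissible $i$ has $\mathcal E_h\le3\mathcal E$. ∎

### C. All Levels Together

Applying Lemma 3 with $\nu=\mathsf U$ would cost $\log(2mM)$ at every level. Instead we use entropy minimizers over nested convex sets, so that these costs telescope. The idea is related to the use of convexity in generic chaining [18].

Let $q$ be a positive integer, chosen below in terms of $\varepsilon$. Write $i\prec\ell$ if $i<\ell$ and $i\equiv\ell\pmod q$. Put $L_i=|S_i|$ and $A_i=(a_{S_i},a'_{S_i})$, a map into $\mathbb R^{4L_i}$.

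A *history* $\tau$ at level $\ell$ consists of a word $w$ that occurs as $w_\ell$ in Lemma 2, together with vectors $b_i\in(\varepsilon\eta_i\mathbb Z)^{4L_i}$ for $i\prec\ell$. Give it the weight

$$u(\tau)=u+|w|\log(2|\mathcal A|)+\sum_{i\prec\ell}\Big(4L_i\log\frac3\varepsilon+\frac{\|b_i\|_2^2}{\eta_i^2}\Big).$$

Since $\sum_{x\in\mathbb Z}e^{-\varepsilon^2x^2}\le3/\varepsilon$, we have $\sum_\tau e^{-u(\tau)}\le e^{-u}$, where the sum is over all levels.

Let $\nu(\tau)$ minimize ${\rm KL}(\cdot\|\mathsf U)$ subject to the convex constraints

$$|\hat\rho(\omega)|\le\eta_i\ \text{ on }S_i,\qquad\|A_i(\rho)-b_i\|_\infty\le\varepsilon\eta_i,\tag{A-3}$$

for all $i\prec\ell$. If these are infeasible, let $\nu(\tau)=\mathsf U$. The measure $\nu(\tau)$ depends only on Gaussians indexed outside $S_\ell$, so Lemma 3 applies conditionally on them. With probability at least $1-3e^{-u}$, its conclusion therefore holds for all histories at once, with parameters $(S_\ell,\eta_\ell,u(\tau),\nu(\tau))$. We work on this event.

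Fix $z$ with $\|z\|_1=1$, and take its sets and words from Lemma 2. Let $b_\ell$ be a nearest lattice point to $A_\ell(z)$. This defines a history $\tau_\ell$ at each level. Let $\rho_\ell$ minimize ${\rm KL}(\cdot\|\mathsf U)$ subject to (A-3) for $i\prec\ell$ and for $i=\ell$. A measure with mean $z$ is feasible. With $\rho_\ell=\mathsf U$ for $\ell<0$, we have $\nu(\tau_\ell)=\rho_{\ell-q}$. By (F4), the entropies telescope in each residue class modulo $q$:

$$\sum_\ell{\rm KL}(\rho_\ell\|\rho_{\ell-q})\le q\log(2mM).\tag{A-4}$$

Put

$$\mathcal E_\ell={\rm KL}(\rho_\ell\|\rho_{\ell-q})+\eta_\ell^2u(\tau_\ell),\qquad\mathcal E=\sum_\ell\mathcal E_\ell,\qquad W=\sum_\ell\eta_\ell^2L_\ell .$$

Both $A_\ell(z)$ and $A_\ell(\rho_\ell)$ lie within Euclidean distance $2\varepsilon\eta_\ell\sqrt{L_\ell}$ of $b_\ell$. Applying Lemma 3 to $\rho_\ell$ and summing over $\ell$ therefore gives

$$\sum_\ell\|b_\ell\|_2^2\le C(W+\mathcal E),\qquad|\mathcal X(z)|\le C(\varepsilon W+\varepsilon^{-3}\mathcal E).\tag{A-5}$$

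To bound $\mathcal E$, note that $\sum_{\ell\succ i}\eta_\ell^2\le2\cdot4^{-q}\eta_i^2$. By (A-4), Lemma 2(d) and the first bound in (A-5),

$$\mathcal E\le q\log(2mM)+Cu+C\log n\,\log\big((P+2)\log n\big)+C4^{-q}\Big(W\log\frac3\varepsilon+\mathcal E\Big).$$

Choose $q$ so that $C4^{-q}\log(3/\varepsilon)\le\varepsilon^4/2$. The last term is then at most $(\varepsilon^4W+\mathcal E)/2$, and $\mathcal E/2$ can be moved to the left. By (A-5) and Lemma 2(c),

$$|\mathcal X(z)|\le C\varepsilon(P+1)+C_\varepsilon\Big(\log(mn)+u+\log n\,\log\big((P+2)\log n\big)\Big).$$

Now use $K\log x\le\varepsilon x+K\log(K/\varepsilon)$ with $K=C_\varepsilon\log n$ and $x=P+2$. This proves (A-1).

### D. Back to Real Filters of Length $n$

We use Gaussian decoupling, as in [6]. Define complex filters $h_j,h'_j$ on $\mathbb Z_M$ by $\hat h_j(\omega)=\sqrt M\,G_{\omega,j}$ and $\hat h'_j(\omega)=\sqrt M\,G'_{\omega,j}$. The real and imaginary parts of their taps are independent standard Gaussians. Abbreviating $h*z=\sum_jh_j*z_j$, Parseval's identity gives $\mathcal X(z)=\langle h*z,h'*z\rangle$.

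Let $\zeta,\zeta'$ be the real parts of the first $n$ taps of $h,h'$. Put $\xi=(\zeta+\zeta')/\sqrt2$ and $\xi'=(\zeta-\zeta')/\sqrt2$, which are independent standard Gaussian arrays. By bilinearity,

$$\mathbb E[\mathcal X(z)\mid\zeta,\zeta']=\langle\zeta*z,\zeta'*z\rangle=\tfrac12\big(\|\xi*z\|_2^2-\|\xi'*z\|_2^2\big).$$

Averaging over $\xi'$ gives

$$\tfrac1n\|\xi*z\|_2^2-\|z\|_2^2=\tfrac2n\,\mathbb E[\mathcal X(z)\mid\xi].\tag{A-6}$$

Let $Z=\sup_{\|z\|_1=1}\big(|\mathcal X(z)|-C\varepsilon P(z)\big)$. Integrating the tail bound (A-1) yields $\mathbb E(Z-2C_\varepsilon\Lambda)_+\le3C_\varepsilon e^{-\Lambda}$. By the inequalities of Jensen and Markov, $\mathbb E[Z\mid\xi]\le5C_\varepsilon\Lambda$ except with probability $e^{-\Lambda}\le1/(mn)$.

Take $\varepsilon$ to be a small multiple of $\delta$. By (A-6), the filters $\xi_j/\sqrt n$ then satisfy (2) with parameters $\delta'=\delta/4$ and $\beta'=C_\delta\Lambda/n$.

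It remains to normalize the filters. If $\beta'>1/4$, then any unit filters satisfy (2) with $\beta=4\beta'$. Otherwise, applying (2) to a unit code shows that $\big|\|\xi_j\|_2^2/n-1\big|\le\delta'+\beta'\le\frac12$. Rescaling each channel of $z$ then shows that the filters $d_j=\xi_j/\|\xi_j\|_2$ satisfy (2) with parameters $(4\delta',4\beta')$. These filters are independent and uniform on the sphere. ∎

## Appendix B: Limits on Sparsity (Proofs of Theorems 3(ii), 5 and 6)

### A. The Factor $\log m$

We use two results from [15, Theorems 10.11 and 6.9].

- If BP with a $p\times q$ matrix recovers all $2s$-sparse vectors, then $p\ge s\log(q/4s)/\log9$.
- If the RIP constant of order $2s$ is below $1/3$, then BP recovers all $s$-sparse vectors.

The atoms at $n$ consecutive positions form a $(2n-1)\times mn$ submatrix of $D$. Suppose that BP with this submatrix recovers all $k$-sparse vectors. Then $k<n$, because any $2n$ columns are dependent. The first result gives $\lfloor k/2\rfloor\log(m/2)\le2n\log9$. Hence $k\le Cn/\log m$, which is the first bound of Theorem 5.

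By the second result, every dictionary also has $\delta_k\ge1/3$ for $k\ge C'n/\log m$.

### B. The Stripe-RIP Lower Bound

The previous subsection proves Theorem 3(ii) when $\log m\ge\Lambda/2$. For the other case, it suffices to show that $\delta_k\ge1$ with probability $1-o(1)$ for

$$k=\lceil64n/(\log n\log\log n)\rceil .$$

We use a Bohr set, in the role that subspaces play in [19].

Write $d_j=\xi_j/\|\xi_j\|_2$ with $\xi_j$ standard Gaussian. Let $\mathcal F$ be the set of multiples of $1/n$ in $(0,\frac12)$. The variables $|\hat\xi_j(\omega)|^2/n$, $\omega\in\mathcal F$, are independent and exponential with mean $1$.

Put $J=\lfloor\log_4(n/k)\rfloor$, so that $\frac12\log\log n\le J\le\log\log n$ for large $n$. Each exponential variable exceeds $\frac12\log n$ with probability $n^{-1/2}$, and $\|\xi_1\|_2^2\le2n$ with probability $1-o(1)$. So with probability $1-o(1)$ there are distinct $\omega_1,\dots,\omega_J\in\mathcal F$ with $|\hat d_1(\omega_i)|^2\ge\frac14\log n$.

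Classify the positions $t\in\{0,\dots,n-1\}$ by the quadrants containing $e(\omega_1t),\dots,e(\omega_Jt)$. Some class has at least $n/4^J\ge k$ elements. Let $z$ be the indicator of $k$ of them, placed in the first channel. Then $|\hat z(\omega_i)|\ge k/\sqrt2$ for every $i$. Parseval's identity on $\mathbb Z_{2n}$ gives

$$\|Dz\|_2^2\ge\frac1{2n}\cdot J\cdot\frac{\log n}4\cdot\frac{k^2}2\ge2k=2\|z\|_2^2 .\qquad∎$$

### C. Failure of BP for Every Dictionary

We use the following criterion. Suppose that a complex code $\Delta\ne0$ satisfies

$$D\Delta=0,\qquad\|\Delta_{T^c}\|_1\le\tfrac12\|\Delta_T\|_1.\tag{B-1}$$

Since $|x|\le|{\rm Re}\,x|+|{\rm Im}\,x|\le\sqrt2|x|$, the real or the imaginary part of $\Delta$ is a null vector $\Delta'$ with $\|\Delta'_{T^c}\|_1<\|\Delta'_T\|_1$. BP then fails on $\Delta'_T$, because $-\Delta'_{T^c}$ represents the same signal. Hence $k_{\rm BP}<\|T\|_{0,\infty}$.

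The plan is to find a cube of frequencies on which the null direction of $(d_1,d_2)$ is almost constant. This parallels Bourgain's subspace example for the Walsh system (see [12]). The cube comes from Erdős's box argument [20].

*Step 1: a cube of frequencies.* For an integer $J$, put $\varepsilon=2^{-J/2}/20$ and $R=(3/\varepsilon)^4=60^4\,4^J$. Take the largest $J$ with $(4R)^{2^J}\le n$, so that $2^J=(\log n)^{1-o(1)}$. For $1\le i\le J$, put $\alpha_i=2(2R)^{-2^{i-1}}$ and choose a prime $p_i\in(2/\alpha_i,4/\alpha_i]$. These primes are distinct, and $Q=\prod_ip_i\le n$. Let $N$ be any multiple of $Q$.

For $x\in\prod_i\mathbb Z_{p_i}$, put $\omega_x=\sum_ix_i/p_i$. These frequencies are distinct modulo $1$. Choose a unit vector $v(x)\in\mathbb C^2$ with

$$v_1(x)\hat d_1(\omega_x)+v_2(x)\hat d_2(\omega_x)=0 .$$

The unit sphere of $\mathbb C^2$ has an $\varepsilon$-net of at most $R$ points. So for some unit vector $v^*$, the set of $x$ with $|v(x)-v^*|\le\varepsilon$ has density at least $1/R=\alpha_1$.

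Suppose that a subset of $\mathbb Z_{p_i}\times\dots\times\mathbb Z_{p_J}$ has density $\alpha\ge\alpha_i$. By Cauchy–Schwarz, its fibers over two independent uniform points of $\mathbb Z_{p_i}$ intersect in average density at least $\alpha^2$. Equal points contribute $\alpha/p_i\le\alpha^2/2$ to this average. Hence the fibers over two distinct points intersect in density at least $\alpha_i^2/2=\alpha_{i+1}$. Iterating, we obtain a box $\mathcal B=\prod_i\{x_i,x'_i\}$, with $x_i\ne x'_i$, on which $|v(x)-v^*|\le\varepsilon$.

*Step 2: the null vector.* Define a code in the first two channels, and a scalar function, by

$$\Delta(t)=\sum_{x\in\mathcal B}v(x)\,e(\omega_xt),\qquad g(t)=\sum_{x\in\mathcal B}e(\omega_xt)=\prod_ig_i(t),$$

where $g_i(t)=e(x_it/p_i)+e(x'_it/p_i)$. Then $D\Delta=0$. Let $\mathbb E$ denote the average over $t\in\mathbb Z_Q$. By Parseval's identity,

$$\mathbb E|\Delta-gv^*|\le2^{J/2}\varepsilon=\tfrac1{20}.$$

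Also $\mathbb E|g|\ge1$, since $g$ has a Fourier coefficient equal to $1$.

*Step 3: concentration.* By the Chinese remainder theorem, the functions $F_i=|g_i|/\mathbb E|g_i|$ are independent. Each is at most $2$, and $|g_i|$ is distributed as $2|\cos(\pi y/p_i)|$ with $y$ uniform in $\mathbb Z_{p_i}$.

Under the probability density $F=\prod_iF_i=|g|/\mathbb E|g|$, the variables $\log F_i$ are independent and have bounded variances. Since $p_i\ge2R\to\infty$, their means $\mathbb E[F_i\log F_i]$ converge, uniformly in $i$, to

$$\int_0^{\pi/2}\cos\theta\,\log\Big(\frac\pi2\cos\theta\Big)\,d\theta=\log\pi-1>0.14 .$$

By Chebyshev's inequality, the set $A=\{t:F(t)\ge e^{0.14J}\}$ carries a fraction $1-o(1)$ of $\mathbb E|g|$. By Markov's inequality, its density is at most $e^{-0.14J}$.

Step 2 now gives $\mathbb E|\Delta|1_{A^c}\le\frac1{10}\mathbb E|\Delta|1_A$ for large $n$. Let $T$ consist of the first two channels at the positions in $A$, extended periodically. The $\ell_1$ and Euclidean norms on $\mathbb C^2$ differ by a factor of at most $\sqrt2$, so (B-1) holds. Finally, $A$ has period $Q\le n$ and $0.14/\log2>1/5$. Therefore

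$$\|T\|_{0,\infty}\le6n\,e^{-0.14J}\le n/(\log n)^{1/5}$$

for large $n$. This completes the proof of Theorem 5. ∎

### D. Failure of BP for Random Dictionaries

The lower bound in Theorem 6 is Theorem 4. In view of Subsection A, it remains to show that $k_{\rm BP}\le Cn\log\log n/\log n$ with probability $1-o(1)$.

Let $p$ be the largest odd integer not exceeding $\log n/(3\log\log n)$. For large $n$, the set $\mathcal F$ contains at least $n/(3p)$ disjoint runs of $p$ consecutive frequencies. The events $|\hat\xi_1(\omega)/\hat\xi_2(\omega)|^2\le1/(400p)$ are independent, and each has probability $1/(400p+1)$. Moreover, $(400p+1)^{-p}\ge n^{-1/2}$ for large $n$, and $\|\xi_2\|_2\le2\|\xi_1\|_2$ with probability $1-o(1)$. So with probability $1-o(1)$, some run $I$ satisfies

$$|\hat d_1(\omega)/\hat d_2(\omega)|\le1/(10\sqrt p)\qquad(\omega\in I).$$

Let $c_\omega\in(0,1]$ be the triangular Fejér weights on $I$, and let $N$ be a multiple of $n$. The code with channels

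$$\Delta_1(t)=\sum_{\omega\in I}c_\omega e(\omega t),\qquad\Delta_2(t)=-\sum_{\omega\in I}c_\omega\frac{\hat d_1(\omega)}{\hat d_2(\omega)}\,e(\omega t)$$

is a null vector. By Parseval's identity, $|\Delta_2|$ has mean at most $1/10$.

The function $|\Delta_1|$ is a Fejér kernel. It has mean $1$ and is at most $Cn^2/(pt^2)$ for $0<|t|\le n/2$. So nine tenths of its mass lie within distance $C'n/p$ of the multiples of $n$. Let $T$ be these positions in the first channel. Then (B-1) holds, and $\|T\|_{0,\infty}\le Cn/p$. ∎
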